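\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Main result}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Cal}{\mathcal}
\newcommand{\OR}{\overline{\R}}

\begin{document}

\title{Pairs with and without Distal Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which of the standard non-distal NIP expansions of o-minimal structures can be made distal by enlarging the language. We show that this is impossible for the real field with the group $2^{\Z}3^{\Z}$, and more generally with any group that has the Mann property and contains two multiplicatively independent algebraic numbers. It is possible for every o-minimal field with a dense independent set, and for the real field with groups such as $\pi^{\Q}$.
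\end{abstract}

\maketitle

\section{Introduction}

\emph{Distal theories} were introduced by Simon \cite{Simon} as the NIP theories with no stable part. Distality is not preserved under reducts, but its main combinatorial consequences are. In particular, by Chernikov and Starchenko \cite{CS}, every relation definable in a reduct of a distal structure has the strong Erd\H{o}s--Hajnal property. So when a theory fails to be distal, one wants to know whether it at least has a \emph{distal expansion}. In this paper we address this question for the theories studied by Hieronymi and Nell \cite{HN}.\newline

These are the theories of pairs $(\Cal A,B)$, where $\Cal A$ is an o-minimal expansion of an ordered group and $B\subseteq A$, of the following five kinds. We write $\OR$ for the real ordered field.
\begin{itemize}
\item[1.] \emph{Discrete groups}: $\Cal A=\OR$ and $B\leq \R_{>0}$ is cyclic.
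\item[2.] \emph{Tame pairs}: $\Cal A$ expands a real closed field and has a standard part map onto a proper elementary substructure $B$.
\item[3.] \emph{Dense pairs}: $B$ is a dense proper elementary substructure.
\item[4.] \emph{Dense groups}: $\Cal A=\OR$ and $B\leq \R_{>0}$ is dense and has the Mann property.
\item[5.] \emph{Independent sets}: $B$ is dense and $\dcl$-independent.
\end{itemize}
All five kinds are NIP. The main theorem of \cite{HN} says that the first two are distal and the last three are not.

Several of the non-distal examples have since been shown to have distal expansions. This was done for dense pairs of ordered vector spaces by Nell \cite{Nell}, for dense pairs of real closed fields by Cubides Kovacsics and Point \cite{CP}, and for dense pairs of arbitrary o-minimal fields by Fornasiero and Kaplan \cite{FK}. Gehret and Nell \cite{GN} treated independent sets in ordered vector spaces, and asked about independent sets in o-minimal expansions of $\OR$ \cite[Question 6.2]{GN}. We know of no earlier result in either direction for dense groups. We prove the following.

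\begin{thmA} Let $\Gamma$ be a dense subgroup of $\R_{>0}$ with the Mann property.
\begin{itemize}
\item[(a)] If $\Gamma$ contains two multiplicatively independent algebraic numbers, then $(\OR,\Gamma)$ has no distal expansion. Indeed, it defines a relation without the strong Erd\H{o}s--Hajnal property.
\item[(b)] If $\Gamma$ is divisible, has finite rank, and contains no algebraic number other than $1$, then $(\OR,\Gamma)$ has a distal expansion.
\end{itemize}
Moreover:
\begin{itemize}
\item[(c)] If $\Cal A$ is an o-minimal expansion of a real closed field and $B\subseteq A$ is dense and $\dcl$-independent, then $(\Cal A,B)$ has a distal expansion.
\end{itemize}
\end{thmA}

\noindent Part (a) strengthens the theorem of \cite{HN} for the basic example $(\OR,2^{\Z}3^{\Z})$, and for every dense group with the Mann property that lies in a number field. Part (b) shows that some hypothesis on $\Gamma$ is needed in (a). Part (c) answers the question of Gehret and Nell. Thus, although one argument in \cite{HN} proves non-distality for all of 3., 4.\ and 5., the existence of a distal expansion depends on the arithmetic of the predicate. We do not settle every case. For instance, $2^{\Q}$ and $2^{\Z}\pi^{\Z}$ are covered by neither (a) nor (b).

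The usual way to rule out a distal expansion of a NIP structure is to interpret an infinite field of positive characteristic \cite[Section 6]{CS}; see \cite{ACGZ} for a discussion. NIP expansions of $\OR$ with no distal expansion were constructed by Hieronymi, Nell and Walsberg \cite{HNW}, and Braunfeld and Laskowski \cite{BL} gave a stable example that interprets no infinite group. The obstruction behind (a) lives inside a number field and makes no use of the order. It therefore also applies to the stable structure $(\C,+,\cdot,2^{\Z}3^{\Z})$.

\subsection*{Definitions and notations} Definable means definable with parameters. We say that a structure \emph{has a distal expansion} if some elementarily equivalent structure is a reduct of a distal structure. Naming parameters and definable sets preserves distality. We will not need the definition of distality itself, for which we refer to \cite{Simon,HN}.

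\begin{defn} A relation $R\subseteq U\times V$ has the \emph{strong Erd\H{o}s--Hajnal property} if there is $\kappa>0$ such that all finite $U_0\subseteq U$ and $V_0\subseteq V$ have subsets $U_1$ and $V_1$ with $|U_1|\geq\kappa|U_0|$ and $|V_1|\geq \kappa|V_0|$ for which $U_1\times V_1$ is contained in $R$ or disjoint from $R$.
\end{defn}

\begin{fact}[{\cite[Theorem 3.1]{CS}}]\label{fact:eh} Every relation $R\subseteq M^m\times M^n$ definable in a distal structure $\Cal M$ has the strong Erd\H{o}s--Hajnal property.
\end{fact}

\noindent The same then holds in every structure that has a distal expansion, since such a structure embeds elementarily into a reduct of a sufficiently saturated distal structure.

\begin{defn} Let $K$ be a field of characteristic $0$ and $q_1,\dots,q_n\in\Q^{\times}$. A solution of $q_1x_1+\dots+q_nx_n=1$ is \emph{nondegenerate} if no nonempty subsum of the left side vanishes. A subgroup $\Gamma$ of $K^{\times}$ has the \emph{Mann property} if every such equation has only finitely many nondegenerate solutions in $\Gamma^n$.
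\end{defn}

\noindent The \emph{rank} of $\Gamma$ is the dimension of $\Gamma\otimes\Q$. Every group of finite rank has the Mann property \cite{ESS}. For $\theta\in\R$, we write $\|\theta\|$ for the distance from $\theta$ to $\Z$, and $e(\theta)$ for $\exp(2\pi i\theta)$. The symbol $\E$ denotes an average over a finite set. Finally, $\dcl$ is always definable closure in the o-minimal language.

\section{The arithmetic obstruction}

This section gives a sufficient condition for an expansion of a field of characteristic $0$ to have no distal expansion. We verify it for dense groups in the next section. Let $F$ be a number field, and let $F_v$ denote its completion at a place $v$. We call $X\subseteq F$ \emph{totally dense} if its diagonal image is dense in $\prod_{v\in P}F_v$ for every finite set $P$ of places. The weak approximation theorem says that $F$ is totally dense.

\begin{thm}\label{thm:criterion} Let $K$ be a field containing $F$, and let $X\subseteq K$ be such that both $X\cap F$ and $F\setminus X$ are totally dense. Then the relation
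\[
\big\{\big((x,a),(y,b)\big)\in K^2\times K^2 \ : \ x+y+ab\in X\big\}
\]
does not have the strong Erd\H{o}s--Hajnal property. Hence no expansion of the field $K$ that defines $X$ has a distal expansion.
\end{thm}

We will show that the values of $x+y+ab$ on two large subsets of a box include all elements of some congruence class in a smaller box. This is an analogue for $F$ of the point-line incidence estimate over finite fields \cite{Vinh}; point-line incidences are also the obstruction found in \cite[Section 6]{CS}. A related result on product sets in $\Z$ is due to Fish \cite{Fish}. The first two lemmas below are versions of classical estimates of Vinogradov, and we include their proofs for completeness.\newline

\noindent Let $\Cal O$ be the ring of integers of $F$, and fix a $\Z$-basis $\omega_1,\dots,\omega_d$ of $\Cal O$ with $\omega_1=1$. We use it to identify $\Cal O$ with $\Z^d$ and $F$ with $\Q^d$. On $\R^d$, let $|x|$ be the maximum norm and $\alpha\cdot x$ the dot product. Juxtaposition denotes multiplication in $F$. Set $B(N):=\{x\in\Cal O:|x|\leq N\}$. Below, $N$ is always a positive integer, and the threshold implicit in ``for all large $N$'' depends only on data fixed before that phrase.

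\begin{lem}\label{lem:linear} For every $\rho\in(0,1)$ there is $Q\in\N$ such that for all large $N$ and all $\theta,\beta\in\R$ the following holds. If $\|n\theta+\beta\|\leq 1/(\rho N)$ for at least $\rho N$ integers $n\in[-N,N]$, then $\|q\theta\|\leq Q/N^2$ for some $q\in\{1,\dots,Q\}$.
\end{lem}
\begin{proof}
Let $H$ be the set of these integers $n$. Two elements of $H$ differ by some $q$ with $1\leq q\leq 4/\rho$. So $q\theta\equiv\xi \pmod 1$ for some real $\xi$ with $|\xi|\leq 2/(\rho N)$. Cover the integers in $[-N,N]$ by arithmetic progressions with difference $q$ and at most $\rho N/8$ terms each. The number of progressions needed is bounded in terms of $\rho$. Thus one of them contains at least $cN+1$ elements of $H$, where $c>0$ depends only on $\rho$. Two of these elements differ by $kq$ with $cN\leq k\leq\rho N/8$. Since $|k\xi|\leq 1/4$, we have $|k\xi|=\|kq\theta\|\leq 2/(\rho N)$. Hence $\|q\theta\|\leq 2/(c\rho N^2)$.
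\end{proof}

For $\alpha\in\R^d$, let $\lambda_N(\alpha)$ be the $\ell^2$ operator norm of the matrix
\[
M_{\alpha}:=\big(e(\alpha\cdot(ab))\big)_{a,b\in B(N)},
\]
divided by $|B(N)|$. Note that $\lambda_N(\alpha)\leq 1$.

\begin{lem}\label{lem:bilinear} For every $\eta\in(0,1)$ there is $Q\in\N$ such that for all large $N$ and all $\alpha\in\R^d$ with $\lambda_N(\alpha)\geq\eta$, there are $q_1,\dots,q_d\in\{1,\dots,Q\}$ with $\|q_j\alpha_j\|\leq Q/N^2$ for each $j$.
\end{lem}
\begin{proof}
The operator norm of $M_\alpha^*M_\alpha$ is at most its Hilbert--Schmidt norm, so
\[
\eta^4\leq \E_{b,b'\in B(N)}\big|\E_{a\in B(N)}\,e\big(\alpha\cdot(a(b-b'))\big)\big|^2.
\]
The inner average is a product of $d$ factors of modulus at most $1$, one for each coordinate of $a$. Fix $j$. Keeping only the $j$-th factor, we get
\[
\eta^4\leq \E_{b,b'\in B(N)}\big|\E_{|m|\leq N}\,e\big(m\,\alpha\cdot(\omega_j(b-b'))\big)\big|.
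\]
Let $n$ be the first coordinate of $b$. Because $\omega_1=1$, we have $\alpha\cdot(\omega_j(b-b'))=n\alpha_j+\beta$, where $\beta$ depends only on $b'$ and on the other coordinates of $b$. Hence for some $\beta\in\R$,
\[
\eta^4\leq \E_{|n|\leq N}\big|\E_{|m|\leq N}\,e(m(n\alpha_j+\beta))\big|.
\]
Therefore the inner average has modulus at least $\eta^4/2$ for at least $\eta^4N$ values of $n$. Since $|\sum_{|m|\leq N}e(m\theta)|\leq 1/(2\|\theta\|)$, each of these $n$ satisfies $\|n\alpha_j+\beta\|\leq 1/(\eta^4N)$. Now apply Lemma \ref{lem:linear} with $\rho=\eta^4$.
\end{proof}

Fix a positive integer $C$ such that $|x+y+ab|\leq CN^2$ for all $N$, all $x,y\in B(N^2)$ and all $a,b\in B(N)$.

\begin{lem}\label{lem:progression} For every $\kappa\in(0,1)$ there are $q\in\N_{>0}$ and $\varepsilon>0$ such that for all large $N$ the following holds. Let $A_1,A_2\subseteq B(N^2)\times B(N)$ each have at least $\kappa|B(N^2)||B(N)|$ elements. Then there is $z_0\in B(CN^2)$ such that every $z\in z_0+q\Cal O$ with $|z-z_0|\leq\varepsilon N^2$ can be written as $x+y+ab$ with $(x,a)\in A_1$ and $(y,b)\in A_2$.
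\end{lem}
\begin{proof}
Let $\eta:=\kappa^2C^{-d}/3$, take $Q$ as in Lemma \ref{lem:bilinear}, and set $q:=Q!$ and $\varepsilon:=\eta/(\pi dQ)$. Let $r(z)$ be the number of ways to write $z\in\Cal O$ in the required form, and let $W:=|B(N^2)||B(N)|^2$. The function $r$ is supported on $B(CN^2)$, which has at most $C^d|B(N^2)|$ elements, and $\sum_z r(z)=|A_1||A_2|$. So there is $z_0\in B(CN^2)$ with
\begin{equation}\label{eq:popular}
r(z_0)\geq 3\eta W.
\end{equation}
Define vectors $f(\alpha),g(\alpha)\in\C^{B(N)}$ by
\[
f_a(\alpha):=\sum_{x\,:\,(x,a)\in A_1}e(\alpha\cdot x),\qquad g_b(\alpha):=\sum_{y\,:\,(y,b)\in A_2}e(\alpha\cdot y).
\]
By orthogonality of characters,
\[
r(z)=\int_{[0,1]^d}\Big(\sum_{a,b\in B(N)}f_a(\alpha)g_b(\alpha)e(\alpha\cdot(ab))\Big)e(-\alpha\cdot z)\,d\alpha.
\]
The sum in parentheses has modulus at most $\lambda_N(\alpha)|B(N)|\,\|f(\alpha)\|_2\|g(\alpha)\|_2$. By Cauchy--Schwarz and Parseval,
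\[
\int_{[0,1]^d}\|f(\alpha)\|_2\|g(\alpha)\|_2\,d\alpha\leq\sqrt{|A_1||A_2|}\leq|B(N^2)||B(N)|.
\]
Thus for every $h\in\Cal O$,
\begin{equation}\label{eq:shift}
|r(z_0+h)-r(z_0)|\leq W\sup_{\alpha}\ \lambda_N(\alpha)\,|e(\alpha\cdot h)-1|.
\end{equation}
Suppose that $h\in q\Cal O$ and $|h|\leq\varepsilon N^2$. We claim that the supremum is at most $2\eta$. Only those $\alpha$ with $\lambda_N(\alpha)\geq\eta$ need to be considered. For such an $\alpha$, take $q_1,\dots,q_d$ as in Lemma \ref{lem:bilinear}. Since $q_j$ divides $h_j$, we have $\|h_j\alpha_j\|\leq\varepsilon Q$ for each $j$. Hence $|e(\alpha\cdot h)-1|\leq 2\pi d\varepsilon Q=2\eta$, which proves the claim. By \eqref{eq:popular} and \eqref{eq:shift}, $r(z_0+h)\geq\eta W>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that the relation has the strong Erd\H{o}s--Hajnal property with constant $\kappa\in(0,1)$. Take $q$ and $\varepsilon$ as in Lemma \ref{lem:progression}. Let $\Cal O_q$ be the set of elements of $F$ whose coordinates have denominators prime to $q$. Recall that $\prod_{v\mid\infty}F_v=F\otimes\R=\R^d$, and that $\prod_{v\mid p}F_v=F\otimes\Q_p=\Q_p^d$ for each prime $p$. So a totally dense set meets $U\cap(z+q\Cal O_q)$ for every nonempty open $U\subseteq\R^d$ and every $z\in\Cal O$. Since $[-C,C]^d$ is compact and $\Cal O/q\Cal O$ is finite, there is a finite $Y\subseteq\Cal O_q$ such that
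\begin{itemize}
\item[(A)] for all $u\in[-C,C]^d$ and $z\in\Cal O$, each of $Y\cap X$ and $Y\setminus X$ contains some $w\in z+q\Cal O_q$ with $|w-u|\leq\varepsilon$.
\end{itemize}
By the Chinese remainder theorem, we can pick $N$ large enough for Lemma \ref{lem:progression} such that $N\equiv 1\pmod q$ and $Nw\in\Cal O$ for all $w\in Y$. Apply the strong Erd\H{o}s--Hajnal property to two copies of
\[
\{(x/N^2,a/N) \ :\ x\in B(N^2),\ a\in B(N)\}.
\]
This gives $A_1,A_2$ as in Lemma \ref{lem:progression} such that
\begin{itemize}
\item[(B)] the set $S:=\{(x+y+ab)/N^2:(x,a)\in A_1,\ (y,b)\in A_2\}$ is contained in $X$ or disjoint from $X$.
\end{itemize}
Let $z_0$ be given by that lemma. Consider any $w\in Y\cap(z_0+q\Cal O_q)$ with $|w-z_0/N^2|\leq\varepsilon$. Then $|N^2w-z_0|\leq\varepsilon N^2$, and
\[
N^2w-z_0=(N^2-1)w+(w-z_0)\in q\Cal O_q\cap\Cal O=q\Cal O.
\]
Hence $w\in S$. By (A), $S$ meets both $X$ and its complement, contradicting (B). The last sentence of the theorem follows from Fact \ref{fact:eh}.
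\end{proof}

\section{Dense groups}

We now prove part (a) of the main result, over an arbitrary field $K$ of characteristic $0$. Let $\Gamma$ be a subgroup of $K^{\times}$.

\begin{thm}\label{thm:groups} Suppose that $\Gamma$ has the Mann property and contains multiplicatively independent elements $g_1,g_2$ that are algebraic over $\Q$. Then $(K,+,\cdot,\Gamma)$ defines a relation on $K^2\times K^2$ without the strong Erd\H{o}s--Hajnal property. In particular, no expansion of this structure has a distal expansion.
\end{thm}

For $m\geq 1$, let $R_m(\Gamma)$ be the set of quotients $s/s'$, where $s$ and $s'\neq 0$ are sums of at most $m$ elements of $\pm\Gamma$. This set is closed under multiplication by $\pm\Gamma$, and $R_m(\Gamma)+R_m(\Gamma)\subseteq R_{2m^2}(\Gamma)$. We use $g_1,g_2$ to find a totally dense set inside some $R_m(\Gamma)$. The Mann property will then show that its complement is totally dense as well.

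\begin{lem}\label{lem:dense} Let $g_1,g_2\in\Gamma$ be algebraic and multiplicatively independent, and let $F:=\Q(g_1,g_2)$. Then there are $m$ and a set $X\subseteq R_m(\Gamma)$ definable in $(K,+,\cdot,\Gamma)$ such that $X\cap F$ is totally dense.
\end{lem}
\begin{proof}
Let $\Delta:=g_1^{\Z}g_2^{\Z}$, and choose a $\Q$-basis $\beta_1,\dots,\beta_d$ of $F$ inside $\Delta$. Let $V$ be a nonempty finite set of places of $F$ such that $|g_1|_w=|g_2|_w=1$ for all places $w\notin V$. Set $h(x):=(x-1)/(x+1)$ and
\[
Y:=\Big\{\frac{h(\gamma)}{h(\gamma')}\ :\ \gamma,\gamma'\in\Gamma\setminus\{\pm1\}\Big\},\qquad Z:=\beta_1(Y-Y)+\dots+\beta_d(Y-Y).
\]
Let $X$ be the sum of $|V|$ copies of $Z$. Then $X$ is definable, and it is contained in some $R_m(\Gamma)$ because $Y\subseteq R_4(\Gamma)$. Let $P\supseteq V$ be a finite set of places. All closures below are taken in $\prod_{w\in P}F_w$.

Fix $v\in V$. The homomorphism $\log|\cdot|_v:\Delta\to\R$ has infinite kernel or dense image, as $\Delta\cong\Z^2$. So there is a sequence $(\zeta_j)_{j\in\N}$ of distinct elements of $\Delta$ with $1/2\leq|\zeta_j|_v\leq 2$. After passing to a subsequence, we may assume that it converges in the compact space $F_w\cup\{\infty\}$ for each $w\in P$. Let $P_v$ be the set of $w\in P$ at which the limit is neither $0$ nor $\infty$. Then
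\begin{equation}\label{eq:cover}
\{v\}\cup(P\setminus V)\subseteq P_v.
\end{equation}
Set $\gamma_j:=\zeta_{k(j)}/\zeta_j$, where $k(j)>j$. Since $\Delta$ is torsion-free, $\gamma_j\neq\pm1$. At each $w\in P_v$ we have $\gamma_j\to1$. If $k(j)$ is chosen to grow fast enough, then at each $w\in P\setminus P_v$ we have $\gamma_j\to0$ or $\gamma_j\to\infty$. Therefore, for all positive integers $n,n'$,
\[
\lim_{j\to\infty}\frac{h(\gamma_j^{n})}{h(\gamma_j^{n'})}=
\begin{cases}
n/n' & \text{in $F_w$, if $w\in P_v$,}\\
1 & \text{in $F_w$, if $w\in P\setminus P_v$.}
\end{cases}
\]
Let $\mathbf 1_v$ be the tuple that is $1$ on $P_v$ and $0$ elsewhere. Taking differences of these limits, we see that the closure of $(Y-Y)\cap F$ contains $\Q\mathbf 1_v$. Hence the closure of $Z\cap F$ contains $F\mathbf 1_v$. By weak approximation, it contains every tuple supported on $P_v$.

By \eqref{eq:cover}, the sets $P_v$ with $v\in V$ cover $P$. So every element of $\prod_{w\in P}F_w$ is a sum of $|V|$ elements of the closure of $Z\cap F$, and thus lies in the closure of $X\cap F$.
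\end{proof}

The next proof uses the idea of Haj\'os's lemma: a nonzero polynomial with $m$ terms cannot vanish to order $m$ at a nonzero point.

\begin{lem}\label{lem:integers} If $\Gamma$ has the Mann property, then $\Z\not\subseteq R_m(\Gamma)$ for every $m$.
\end{lem}
\begin{proof}
Suppose that $\Z\subseteq R_m(\Gamma)$. Let $(K^*,\Gamma^*,\Z^*)$ be the ultrapower of $(K,\Gamma,\Z)$ by a nonprincipal ultrafilter on $\N$. Then $\Z^*\subseteq R_m(\Gamma^*)$. Since $K$ is algebraically closed in $K^*$, the group $\Gamma^*/\Gamma$ is torsion-free. Let $E:=\Q(\Gamma)$, and let $\Omega$ be an algebraic closure of $E$. We first check a standard consequence of the Mann property (compare \cite{DG}):
\begin{itemize}
\item[($*$)] elements of $\Gamma^*$ from distinct cosets of $\Gamma$ are linearly independent over $E$.
\end{itemize}
After clearing denominators and expanding, a linear relation over $E$ becomes a vanishing sum of terms $\pm\gamma$ with $\gamma\in\Gamma^*$. Split it into minimal vanishing subsums. Dividing such a subsum by one of its terms gives a nondegenerate solution in $\Gamma^*$ of an equation with coefficients $\pm1$. That equation has only finitely many nondegenerate solutions in $\Gamma$, so it has no further ones in $\Gamma^*$. Thus each minimal subsum involves a single coset of $\Gamma$. The terms from each coset therefore sum to zero, and ($*$) follows.

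Pick $\nu\in\Z^*\setminus\Z$, so that $\nu\notin K$. Write $\nu=s/s'$ with $s,s'$ finite sums of elements of $\pm\Gamma^*$. Choose $t_1,\dots,t_r\in\Gamma^*$ representing a basis of the subgroup of $\Gamma^*/\Gamma$ generated by the cosets occurring in $s$ and $s'$. By ($*$), the $t_i$ are algebraically independent over $E$. So $s$ and $s'$ are Laurent polynomials in $t_1,\dots,t_r$ over $E$, and $s/s'$ is a nonconstant rational function. On $\{\tau\in(\Omega^{\times})^r:s'(\tau)\neq0\}$ such a function takes all but finitely many values in $\Omega$. Hence there are $c\in\Z$ and $\tau\in(\Omega^{\times})^r$ with
\[
s'(\tau)\neq0\quad\text{and}\quad s(\tau)=cs'(\tau).
\]
Because $\Omega^{\times}$ is divisible, there is a homomorphism $\chi:\Gamma^*\to\Omega^{\times}$ that is the identity on $\Gamma$ and sends each $t_i$ to $\tau_i$.

Now $(\nu-c)^m$ is a nonzero element of $\Z^*\subseteq R_m(\Gamma^*)$. Collecting terms by cosets, we can write it as $u/u'$, where $u'\in E[\Gamma^*]$ and
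\[
u=a_1\gamma_1+\dots+a_k\gamma_k
\]
with $1\leq k\leq m$, $a_i\in E^{\times}$, and $\gamma_1,\dots,\gamma_k\in\Gamma^*$ in distinct cosets of $\Gamma$. As $\Gamma^*/\Gamma$ is torsion-free, there is a homomorphism $\ell:\Gamma^*\to(\Q,+)$ that vanishes on $\Gamma$ and takes distinct values at $\gamma_1,\dots,\gamma_k$. By ($*$), the map $\gamma\mapsto\chi(\gamma)\exp(\ell(\gamma)z)$ extends to an $E$-algebra homomorphism $\Phi:E[\Gamma^*]\to\Omega[[z]]$. By the choice of $\tau$, the series $\Phi(s')$ is a unit and $z$ divides $\Phi(s-cs')$. Since $u(s')^m=u'(s-cs')^m$, it follows that $z^m$ divides $\Phi(u)$. In other words,
\[
\sum_{i=1}^k a_i\chi(\gamma_i)\ell(\gamma_i)^j=0\qquad\text{for } j=0,\dots,m-1.
\]
This contradicts the invertibility of the Vandermonde matrix of $\ell(\gamma_1),\dots,\ell(\gamma_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Take $F$, $X$ and $m$ as in Lemma \ref{lem:dense}. Since $X-X\subseteq R_{2m^2}(\Gamma)$, Lemma \ref{lem:integers} gives an integer $n\notin X-X$. The set $(X\cap F)+n$ is totally dense and contained in $F\setminus X$. So Theorem \ref{thm:criterion} applies to $X$.
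\end{proof}

For subgroups of number fields this gives a complete answer.

\begin{cor} Let $\Gamma\leq\R_{>0}$ have the Mann property and be contained in a number field; for example, let $\Gamma$ be generated by finitely many algebraic numbers. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ is cyclic,
\item[(ii)] $(\OR,\Gamma)$ is distal,
\item[(iii)] $(\OR,\Gamma)$ has a distal expansion,
\item[(iv)] every relation definable in $(\OR,\Gamma)$ has the strong Erd\H{o}s--Hajnal property.
\end{itemize}
\end{cor}
\begin{proof}
That (i) implies (ii) is part of the main result of \cite{HN}. Clearly (ii) implies (iii), and (iii) implies (iv) by Fact \ref{fact:eh}. The multiplicative group of a number field is free abelian modulo torsion, so $\Gamma$ is free abelian. If it is not cyclic, then it has rank at least $2$, and (iv) fails by Theorem \ref{thm:groups}.
\end{proof}

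\section{Independent sets}

In this section $T$ is a complete o-minimal theory extending the theory of real closed ordered fields. After an extension by definitions, we may assume that $T$ is model complete. Let $T^{\operatorname{indep}}$ be the theory of models of $T$ with a predicate for a dense, $\dcl$-independent set. Dolich, Miller and Steinhorn \cite{DMS} showed that this theory is complete. So for part (c) of the main result, it is enough to define one such set in one distal expansion of a model of $T$.\newline

\noindent We use the generic derivations of Fornasiero and Kaplan \cite{FK}. A \emph{$T$-derivation} on $M\models T$ is a map $D:M\to M$ such that
\[
Df(u)=\sum_{i=1}^n\frac{\partial f}{\partial x_i}(u)\,Du_i
\]
for every $\emptyset$-definable $C^1$-function $f$ on an open subset of $M^n$ and every $u$ in its domain. In particular, $D$ is a derivation of the field $M$.

\begin{fact}[{\cite[Sections 2 and 4]{FK}}]\label{fact:fk} Let $M\models T$.
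\begin{itemize}
\item[(i)] If $B$ is a $\dcl$-basis of $M$, then every map $B\to M$ extends uniquely to a $T$-derivation on $M$.
\item[(ii)] The $T$-derivations on $M$ form an $M$-vector space that is closed under the bracket $[D,D']=DD'-D'D$.
\item[(iii)] The theory of models of $T$ with a $T$-derivation $\delta$ has a model completion $T^{\delta}_G$, and $T^{\delta}_G$ is distal.
\item[(iv)] Let $(M,\delta)\models T^{\delta}_G$. If $X\subseteq M^2$ is definable in $M$ and its projection to the first coordinate has interior, then $(x,\delta x)\in X$ for some $x\in M$. Moreover, $(M,\ker\delta)$ is a dense pair.
\end{itemize}
\end{fact}

\noindent Given a $\dcl$-basis $B$ of $M$ and $b\in B$, let $\partial_b$ be the $T$-derivation that is $1$ at $b$ and $0$ on the rest of $B$. Each $y\in M$ is the value of a $\emptyset$-definable function at a tuple of distinct elements of $B$, and this function is $C^1$ near that tuple. Hence $\partial_by=0$ for all but finitely many $b$, and every $T$-derivation $D$ on $M$ satisfies
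\begin{equation}\label{eq:chain}
Dy=\sum_{b\in B}(\partial_by)(Db).
\end{equation}

Our independent set is the set of solutions of an Abel equation with a generic coefficient. First-order equations with algebraically independent solutions go back to Rosenlicht \cite{Ros74}. To get independence in an arbitrary o-minimal language, we adapt the bracket computation behind Lie's classical theorem on superposition rules.

\begin{thm}\label{thm:indep} Let $(M,\delta)\models T^{\delta}_G$, and let $a\in M$ be such that $a,\delta a,\delta^2a,\dots$ are $\dcl$-independent. Then
\[
H:=\{x\in M\ :\ \delta x=x^3+a\}
\]
is dense and $\dcl$-independent. Consequently, every model of $T^{\operatorname{indep}}$ has a distal expansion.
\end{thm}
\begin{proof}
Such $(M,\delta)$ and $a$ exist: take a model of $T$ with a $\dcl$-basis $(a_j)_{j\in\N}$, set $\delta a_j:=a_{j+1}$, and extend to a model of $T^{\delta}_G$. So the last sentence follows from the rest of the theorem and Fact \ref{fact:fk}(iii). To see that $H$ is dense, apply Fact \ref{fact:fk}(iv) to the graph of $x\mapsto x^3+a$ over an interval.

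Set $a_j:=\delta^ja$. We show that $H$ is even independent over $\{a_j:j\in\N\}$. Suppose not. Then there are $k\geq0$ and distinct $x_1,\dots,x_k,y\in H$ such that $x_1,\dots,x_k,a_0,a_1,\dots$ are independent and $y$ lies in their definable closure $N$. Now $N$ is a model of $T$, and $\delta$ maps the given basis of $N$ into $N$. So $\delta$ restricts to a $T$-derivation on $N$. From here on we work in $N$ with this basis, and write $\partial_j$ for $\partial_{a_j}$. For $p\in\Q[X]$, let $D_p$ be the $T$-derivation with
\[
D_px_i=p(x_i)\quad(1\leq i\leq k),\qquad D_pa_j=0\quad(j\in\N).
\]
Comparing values on the basis, we get from Fact \ref{fact:fk}(i) and (ii) that
\begin{equation}\label{eq:brackets}
[\partial_{j+1},\delta]=\partial_j,\qquad[\partial_0,\delta]=D_1,\qquad[D_p,D_q]=D_{pq'-qp'}.
\end{equation}
If $\partial_{j+1}y=0$, then by the first of these identities
\[
\partial_jy=\partial_{j+1}(y^3+a_0)-\delta\partial_{j+1}y=0.
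\]
Since $\partial_jy=0$ for all large $j$, we conclude that $\partial_jy=0$ for all $j$.

Consider the $\Q$-vector space $\mathfrak g:=\{p\in\Q[X]:D_py=p(y)\}$. By the second identity in \eqref{eq:brackets}, $D_1y=\partial_0(y^3+a_0)=1$. So $1\in\mathfrak g$. The $T$-derivations $\delta$ and $D_{X^3}+a_0D_1$ agree on $x_1,\dots,x_k$. Because all $\partial_jy$ vanish, \eqref{eq:chain} shows that they also agree at $y$. Thus $D_{X^3}y=y^3$, and $X^3\in\mathfrak g$. By the third identity, if $p,q\in\mathfrak g$, then
\[
D_{pq'-qp'}\,y=D_p(q(y))-D_q(p(y))=(pq'-qp')(y),
\]
and so $pq'-qp'\in\mathfrak g$. Taking $p=1$, we obtain $X^2,X\in\mathfrak g$. Taking $p=X^2$ and $q=X^n$ gives $(n-2)X^{n+1}$, so by induction $X^n\in\mathfrak g$ for all $n\geq3$. Hence $\mathfrak g=\Q[X]$.

By \eqref{eq:chain}, we now have
\[
p(y)=\sum_{i=1}^k(\partial_{x_i}y)\,p(x_i)
\]
for all $p\in\Q[X]$. Both sides are linear in the coefficients of $p$, so the equation holds for all $p\in N[X]$. For $p=\prod_{i=1}^k(X-x_i)$ the right side is zero and the left side is not. This is a contradiction.
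\end{proof}

\section{Divisible groups}

We finish with part (b) of the main result. The idea is to replace rational exponents by exponents from the constant field of a generic derivation. We need two known results. The first is the divisible case of the completeness theorem of van den Dries and G\"unayd\i n. The second is a lemma of Ax \cite{Ax}, in the form given by Rosenlicht.

\begin{fact}[{\cite[Theorem 7.1]{DG}}]\label{fact:dg} Let $\Gamma$ be a nontrivial divisible subgroup of $\R_{>0}$ with the Mann property. Let $K$ be a real closed field containing $\Q(\Gamma)$ as an ordered subfield, and let $G\supseteq\Gamma$ be a dense divisible subgroup of $K_{>0}$. Suppose that for all $q_1,\dots,q_n\in\Q^{\times}$, every nondegenerate solution of $q_1x_1+\dots+q_nx_n=1$ in $G^n$ lies in $\Gamma^n$. Then $(K,G)\equiv(\OR,\Gamma)$.
\end{fact}

\begin{fact}[{\cite[Proposition 4]{Ros76}}]\label{fact:ax} Let $C\subseteq L$ be fields of characteristic $0$, let $y_0,\dots,y_s\in L^{\times}$, and let $b_0,\dots,b_s\in C$ be linearly independent over $\Q$. If $\sum_jb_j\,dy_j/y_j=0$ in the module of differentials $\Omega_{L/C}$, then every $y_j$ is algebraic over $C$.
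\end{fact}

\begin{thm}\label{thm:divisible} Let $\Gamma$ be a nontrivial divisible subgroup of $\R_{>0}$ of finite rank whose only algebraic element is $1$. Then $(\OR,\Gamma)$ has a distal expansion.
\end{thm}
\begin{proof}
Let $T$ be the theory of the real exponential field, which is o-minimal and model complete by Wilkie \cite{Wilkie}. Let $(M,\delta)$ be an $\aleph_1$-saturated model of $T^{\delta}_G$, and let $C:=\ker\delta$. Since $(M,C)$ is a dense pair, no function definable in the o-minimal structure $M$ maps a power of $C$ onto a set with interior \cite[Lemma 4.1]{vdD}. By saturation, $\dcl(C\cup A)$ has empty interior for every finite $A\subseteq M$.

Let $t_1,\dots,t_r$ be a basis of $\Gamma$ as a $\Q$-vector space. Let $E$ be the real closure of $\Q(t_1,\dots,t_r)$ in $\R$, so that $\Gamma\subseteq E$, and let $u=(u_1,\dots,u_{\ell})$ be a transcendence basis of $E$. By saturation, some open box in $M^{\ell}$ is contained in every open box with rational endpoints that contains $u$. In this box we can choose a tuple $u'$ that is $\dcl$-independent over $C$. A nonzero polynomial over $\Q$ has constant sign near $u$, and hence has the same sign at $u$ and at $u'$. So $u\mapsto u'$ extends to an embedding of ordered fields $E\to M$. We identify $E$ with its image.

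As $u$ is now algebraically independent over $C$, so is every transcendence basis of $E$. By the assumption on $\Gamma$, it follows that
\begin{itemize}
\item[(A)] no element of $\Gamma\setminus\{1\}$ is algebraic over $C$.
\end{itemize}
For $c\in C^r$, set $t^c:=\exp(c_1\log t_1+\dots+c_r\log t_r)$, computed in $M$. Let $G:=\{t^c:c\in C^r\}$. This is a divisible subgroup of $M_{>0}$ that contains $\Gamma=\{t^c:c\in\Q^r\}$. It is dense because $C$ is, and it is definable in the distal structure $(M,\delta)$. So it is enough to verify the last hypothesis of Fact \ref{fact:dg}. Let $L$ be the algebraic closure of $C(u)$ in $M$. We claim that
\begin{itemize}
\item[(B)] elements $t^c$ whose exponents $c\in C^r$ are distinct modulo $\Q^r$ are linearly independent over $L$.
\end{itemize}
Granting (B), take a solution in $G^n$ of $q_1x_1+\dots+q_nx_n=1$. The terms from each coset of $\Gamma$ other than $\Gamma$ itself must sum to zero. So a nondegenerate solution lies in $\Gamma^n$, as required.

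It remains to prove (B). By Fact \ref{fact:fk}(i), there are $T$-derivations $\partial_1,\dots,\partial_{\ell}$ on $\dcl(Cu)$ that vanish on $C$ and satisfy $\partial_iu_i=1$ and $\partial_iu_j=0$ for $j\neq i$. Their restrictions to $L$ form a basis of the space of derivations of $L$ over $C$, and
\[
\partial_it^c=t^c\sum_{k=1}^rc_k\frac{\partial_it_k}{t_k}\qquad\text{for all }c\in C^r.
\]
Suppose that (B) fails, and take a nontrivial relation with as few terms as possible. After dividing by one term, we may assume that this term is $1$. Let $ft^c$ be another term, so that $f\in L^{\times}$ and $c\notin\Q^r$. Applying $\partial_i$ gives a shorter relation, whose coefficients must therefore all vanish. Looking at the coefficient of $t^c$ for each $i$, we obtain
\begin{equation}\label{eq:forms}
\frac{df}{f}+\sum_{k=1}^rc_k\frac{dt_k}{t_k}=0\quad\text{in }\Omega_{L/C}.
\end{equation}
Let $b_0=1,b_1,\dots,b_s$ be a basis of the $\Q$-span of $1,c_1,\dots,c_r$. Since $c\notin\Q^r$, we have $s\geq1$. Choose integers $n>0$ and $n_{kj}$ with $nc_k=\sum_jn_{kj}b_j$. Then $n_{k1}\neq0$ for some $k$. Set
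\[
y_0:=f^n\prod_kt_k^{n_{k0}},\qquad y_j:=\prod_kt_k^{n_{kj}}\quad(1\leq j\leq s).
\]
Multiplying \eqref{eq:forms} by $n$ gives $\sum_jb_j\,dy_j/y_j=0$. By Fact \ref{fact:ax}, $y_1$ is algebraic over $C$. As $y_1\in\Gamma\setminus\{1\}$, this contradicts (A).
\end{proof}

\subsection*{Optimality} By Theorem \ref{thm:groups}, the group $2^{\Q}3^{\Q}$ shows that Theorem \ref{thm:divisible} fails without the assumption on algebraic elements. The assumption on the rank is needed too. In particular, the converse of part (a) of the main result is false.

\begin{prop} There is a dense divisible subgroup $\Gamma$ of $\R_{>0}$ with the Mann property whose only algebraic element is $1$, such that $(\OR,\Gamma)$ has no distal expansion.
\end{prop}
\begin{proof}
For each $j\geq4$ take a finite graph $G_j$ with more than $j$ vertices and no cycle of length at most $j$, in which any two sets that each contain at least a fraction $1/j$ of the vertices are joined by an edge. By the expander mixing lemma, the non-bipartite Ramanujan graphs of \cite{LPS} with large enough degree and girth have these properties. Assign algebraically independent real numbers $x_v$ to the vertices $v$ of the disjoint union of the $G_j$. For an edge $\epsilon=\{v,w\}$ set $z_{\epsilon}:=|x_v-x_w|$. Let $\Gamma$ be the group generated by the rational powers of the $z_{\epsilon}$.

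By unique factorization of polynomials, the $z_{\epsilon}$ are multiplicatively independent, the only algebraic element of $\Gamma$ is $1$, and $|x_v-x_w|\in\Gamma$ exactly when $\{v,w\}$ is an edge. Two sets that each contain at least a fraction $1/j$ of the vertices of $G_j$ are joined by an edge. They are not completely joined, as $G_j$ has no cycle of length $4$. So the relation $|x-y|\in\Gamma$ does not have the strong Erd\H{o}s--Hajnal property.

It remains to prove the Mann property. Let $(\gamma_1,\dots,\gamma_n)\in\Gamma^n$ be a nondegenerate solution of $\sum_{i=1}^nq_i\gamma_i=1$. With $\gamma_0:=1$ and $q_0:=-1$, the sum $\sum_{i=0}^nq_i\gamma_i$ vanishes and none of its proper nonempty subsums does. Call an edge \emph{late} if it belongs to some $G_j$ with $j>n$. Write $\gamma_i=\gamma_i'\gamma_i''$, where $\gamma_i'$ involves only late edges and $\gamma_i''$ involves none. There is a set $S$ of at most $n$ late edges such that any two distinct elements among $\gamma_0',\dots,\gamma_n'$ differ in the exponent of some $z_{\epsilon}$ with $\epsilon\in S$.

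For every edge $\epsilon'$, the set $S\cup\{\epsilon'\}$ contains no cycle. Hence the $z_{\epsilon}$ with $\epsilon\in S$ are linearly independent over $\Q$, and their span contains no $z_{\epsilon'}$ with $\epsilon'\notin S$. Complete them to a basis of the $\Q$-span of all the $x_v$ by a set $Y$ that contains $x_v$ for all vertices $v$ of the graphs $G_j$ with $j\leq n$. This basis is algebraically independent. So there is a valuation on $\R$ that is trivial on $\Q(Y)$ and gives the $z_{\epsilon}$ with $\epsilon\in S$ positive, $\Q$-linearly independent values. Every other $z_{\epsilon'}$ has value $0$. Therefore distinct elements among $\gamma_0',\dots,\gamma_n'$ have distinct values.

Now collect the terms of $\sum_i(q_i\gamma_i'')\gamma_i'=0$ with equal $\gamma_i'$. The resulting coefficients are algebraic over $\Q(Y)$, so each is zero or has value $0$. Hence all of them are zero. As no proper subsum vanishes, $\gamma_i'=\gamma_0'=1$ for all $i$. Thus every nondegenerate solution lies in the subgroup generated by the rational powers of the $z_{\epsilon}$ with $\epsilon$ not late. This subgroup has finite rank, so there are only finitely many such solutions.
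\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGZ} M. Aschenbrenner, A. Chernikov, A. Gehret, and M. Ziegler. Distality in valued fields and related structures. \emph{Trans. Amer. Math. Soc.}, 375, 2022.

\bibitem{Ax} J. Ax. On Schanuel's conjectures. \emph{Ann. of Math. (2)}, 93:252--268, 1971.

\bibitem{BL} S. Braunfeld and M. C. Laskowski. Indiscernibles in monadically NIP theories. \url{https://math.umd.edu/~laskow/Pubs/Distal.pdf}.

\bibitem{CS} A. Chernikov and S. Starchenko. Regularity lemma for distal structures. \emph{J. Eur. Math. Soc.}, 20:2437--2466, 2018.

\bibitem{CP} P. Cubides Kovacsics and F. Point. Topological fields with a generic derivation. \emph{Ann. Pure Appl. Logic}, 174, 2023. arXiv:1912.07912.

\bibitem{DMS} A. Dolich, C. Miller, and C. Steinhorn. Expansions of o-minimal structures by dense independent sets. \emph{Ann. Pure Appl. Logic}, 167:684--706, 2016.

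\bibitem{vdD} L. van den Dries. Dense pairs of o-minimal structures. \emph{Fund. Math.}, 157:61--78, 1998.

\bibitem{DG} L. van den Dries and A. G\"unayd\i n. The fields of real and complex numbers with a small multiplicative group. \emph{Proc. London Math. Soc. (3)}, 93:43--81, 2006.

\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei, and W. M. Schmidt. Linear equations in variables which lie in a multiplicative group. \emph{Ann. of Math. (2)}, 155:807--836, 2002.

\bibitem{Fish} A. Fish. On product of difference sets for sets of positive density. \emph{Proc. Amer. Math. Soc.}, 146, 2018.

\bibitem{FK} A. Fornasiero and E. Kaplan. Generic derivations on o-minimal structures. \emph{J. Math. Log.}, 21, 2021. arXiv:1905.07298.

\bibitem{GN} A. Gehret and T. Nell. Hamel spaces and distal expansions. \emph{J. Symb. Log.}, 85, 2020. arXiv:1811.12603.

\bibitem{HN} P. Hieronymi and T. Nell. Distal and non-distal pairs. \emph{J. Symb. Log.}, 82:375--383, 2017.

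\bibitem{HNW} P. Hieronymi, T. Nell, and E. Walsberg. Wild theories with o-minimal open core. \emph{Ann. Pure Appl. Logic}, 169:146--163, 2018.

\bibitem{LPS} A. Lubotzky, R. Phillips, and P. Sarnak. Ramanujan graphs. \emph{Combinatorica}, 8:261--277, 1988.

\bibitem{Nell} T. Nell. Distal and non-distal behavior in pairs. \emph{Math. Log. Q.}, 65, 2019. arXiv:1801.07149.

\bibitem{Ros74} M. Rosenlicht. The nonminimality of the differential closure. \emph{Pacific J. Math.}, 52:529--537, 1974.

\bibitem{Ros76} M. Rosenlicht. On Liouville's theory of elementary functions. \emph{Pacific J. Math.}, 65:485--492, 1976.

\bibitem{Simon} P. Simon. Distal and non-distal NIP theories. \emph{Ann. Pure Appl. Logic}, 164:294--318, 2013.

\bibitem{Vinh} L. A. Vinh. The Szemer\'edi--Trotter type theorem and the sum-product estimate in finite fields. \emph{European J. Combin.}, 32:1177--1181, 2011.

\bibitem{Wilkie} A. J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.}, 9:1051--1094, 1996.

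\end{thebibliography}

\end{document}
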